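\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}[1]{(\ref{#1})}
\newcommand\al{\alpha}
\newcommand\bt{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\om{\omega}
\newcommand\la{\lambda}
\newcommand\ka{\kappa}
\newcommand\vp{\varphi}
\newcommand\Si{\Sigma}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathcal{T}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sect}[2]{\bigskip {#1. \it #2.}}
\newcommand{\claim}[2]{\medskip {\bf #1.} {\it #2}\medskip}

\begin{document}

\begin{center}
{\large \bf Unitary Representations of Skein Algebras\\[2pt]
and Quantization of the Level}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Kauffman skein algebra of a closed surface of genus $g\ge2$ is glued from
copies of $so_q(3)$. Its irreducible representations by bounded self-adjoint
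operators are classified for every value $A$ of the deformation parameter with
$|A|=1$, $A^8\ne1$. Positivity alone forces $A$ to be a root of unity. Two series
occur. One consists of the Witten--Reshetikhin--Turaev representation and its
sign twists, at $A^4=\exp(\pm2\pi i/r)$. The other is a continuous series which
exists exactly when $A^{4g-4}=1$.
\end{abstract}

\sect{1}{Introduction}
Quantum algebras depend on a continuous parameter, but their unitary
representations may exist only for a discrete set of its values. The best known
example is the theorem of Jones on the Temperley--Lieb algebra \cite{jones}. In
this Letter we solve the unitarity problem for the algebra of Wilson loops of
$SU(2)$ Chern--Simons theory on a closed surface.

The simplest piece of this algebra is $so_q(3)$ \cite{ode,fairlie}:
\be
[K_0,K_1]_\om=K_2,\qquad [K_1,K_2]_\om=-K_0,\qquad [K_2,K_0]_\om=-K_1,
\label{so3}\ee
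where $[X,Y]_\om=e^{i\om/2}XY-e^{-i\om/2}YX$. Spiridonov and Zhedanov \cite{SZ}
studied its unitary representations at $\om=\pi/N$ through positivity of the
recurrence coefficients of the $q$-ultraspherical polynomials. They found series
with a quantized Casimir operator and a complementary series with a continuous
one. Bullock and Przytycki \cite{BP} identified \re{so3} with the skein algebra
of a torus with one hole. Their algebra for the sphere with four holes is the
Askey--Wilson algebra $AW(3)$ of \cite{zaw}. On a closed surface these pieces
combine into the Kauffman skein algebra, which quantizes the moduli space of flat
connections \cite{tur}.

One would like to know for which values of the parameter this algebra acts on a
Hilbert space, and in how many ways. For the torus there is no restriction,
because its skein algebra lies in the quantum torus \cite{FG}. In higher genus one
has the Witten--Reshetikhin--Turaev (WRT) representation \cite{wit,RT,BHMV}, but
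integrality of the level is an input of its construction. The same is true of the
Stone--von Neumann theorem of Gelca and Uribe \cite{GU}, which concerns a quotient
of the algebra of the torus at a fixed level. Finite-dimensional representations
at roots of unity have been studied in depth without reference to a scalar
product; see \cite{BW1,FKL} and the survey \cite{kor}.

Here we assume neither a root of unity nor a finite dimension. We show that in
genus $g\ge2$ positivity quantizes the level and singles out the WRT
representation, apart from one additional series which depends on the divisors of
$g-1$. The tools are the ladder method of \cite{zaw,SZ}, applied to overlapping
copies of $so_q(3)$ and $AW(3)$, and a splitting of the generators into unitary
operators.

\sect{2}{The Skein Algebra and Two Series of Representations}
Throughout,
\[
q=A^2=e^{i\om},\quad q^4\ne1,\qquad [2]=q+q^{-1},\qquad
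x(a)=-2\cos a,\qquad \de=x(\om)=-[2].
\]
The parameter $q$ of \cite{SZ} is our $q^2$. We denote by
$r\in\{3,4,\dots,\infty\}$ the order of $q^2$. For finite $r$ the multiples of
$\om$ coincide, modulo $\pi$, with the multiples of $\pi/r$.

Let $\Si$ be a closed connected oriented surface of genus $g$. The skein algebra
$S(\Si)$ is spanned by framed links in $\Si\times[0,1]$, and the product is
stacking. A crossing equals $A$ times one smoothing plus $A^{-1}$ times the other,
and a trivial loop equals $\de$. The word ``curve'' means a simple closed curve.
Systems of disjoint noncontractible curves form a basis of $S(\Si)$.

A {\it unitary representation} is a unital homomorphism from $S(\Si)$ to the
bounded operators on a Hilbert space $H\ne0$ in which all curves are
self-adjoint. We use the same letter for a curve and its operator. Multiplying
each curve by the value on it of a character $\chi:H_1(\Si;\Z)\to\{\pm1\}$ gives
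another unitary representation, called a {\it twist}.

The {\it discrete series} is defined for $q^2=\exp(\pm2\pi i/r)$, $r<\infty$. If
$A$ has order $4r$ or $2r$, let $V$ be the WRT space $V_{2r}(\Si)$ or $V_r(\Si)$
of \cite{BHMV}, respectively. For each pants decomposition it has an orthogonal
basis of admissible colorings by integers $0\le n\le r-2$, including the zero
coloring. A curve of color $n$ acts by $x((n+1)\om)$. For these $q$ the squared
norms \cite[Theorem 4.11]{BHMV} have a common sign, so $V$ is unitary. It is
irreducible \cite{BW2}. If $A$ has odd order $r$, we transport $V$ from $-A$ by
Barrett's isomorphism \cite{bar}, which only changes signs of curves. The discrete
series consists of the twists of $V$.

To define the second series, let $\Si^\circ$ be $\Si$ with a disc removed. Fix a
nowhere vanishing vector field on $\Si^\circ$, and let $w$ be the rotation number
of oriented curves relative to it. Let $\T$ be the quantum torus with unitary
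basis $E_h$, $h\in H_1(\Si;\Z)$, and product $E_hE_k=A^{h\cdot k}E_{h+k}$. For a
system $m$ of disjoint curves in $\Si^\circ$ put
\be
\Phi(m)=\sum_{\text{orientations of }m}(-q)^{w(m)}E_{[m]}.
\label{Phi}\ee
A trivial loop gives $\de$. The map $\Phi$ is an abelian version of Jaeger's
composition product and Turaev's coproduct \cite{jae,tur}.

Let us check that $\Phi$ is multiplicative. Put $m$ above $m'$ with orthogonal
crossings. Distribute the factor $(-q)^w$ along the curves, so that turning through
the angle $\pi$ costs $iA$. Group the oriented smoothings of $m\cup m'$ according
to the orientations which they induce on its edges. If both strands pass through a
crossing without reversing direction, one smoothing is allowed. Its two turns
cancel, and its weight is $A^{\pm1}$ according to the sign of the crossing.
Otherwise the crossing is a sink or a source of the upper strand, and both
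smoothings are allowed. The weights of these two cases are, in some order,
\[
A(iA)+A^{-1}(iA)^{-1},\qquad A(iA)^{-1}+A^{-1}(iA)=0 .
\]
Sinks and sources alternate along each component of $m$, so only the states
without them survive. Their sum is $\Phi(m)\Phi(m')$, if the sign of the
intersection form is matched to the sign of crossings.

Pushing a curve across the removed disc changes $w$ by $\pm(2g-2)$. Thus $\Phi$
descends to $S(\Si)$ when $q^{2g-2}=1$. Two nonseparating curves which bound a
torus with two holes have images $E+E^{-1}$ and $q^2E+q^{-2}E^{-1}$, where $E$ is a
monomial. Hence $\Phi$ is onto for $g\ge2$. The irreducible unitary
representations of $\T$ therefore give distinct irreducible representations of
$S(\Si)$, which we call the {\it abelian series}. They have dimension $n^g$, where
$n$ is the order of $q$, and they are labeled by a torus $U(1)^{2g}$ of central
characters.

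\claim{Theorem}{Let $g\ge2$, $|A|=1$ and $A^8\ne1$. The algebra $S(\Si)$ has a
unitary representation if and only if
\[
A^4=\exp(\pm2\pi i/r)\ \mbox{ for an integer } r\ge3,\qquad\mbox{or}\qquad
A^{4g-4}=1 .
\]
Every irreducible unitary representation belongs to the discrete series or to the
abelian series. The $2^{2g}$ twists of $V$ are all equivalent if $A$ has order
$4r$, and are pairwise inequivalent otherwise.}

Both series have now been constructed. The remaining sections show that there is
nothing else.

\sect{3}{$so_q(3)$ and $AW(3)$ Subalgebras}
A {\it handle} is a pair of curves $\al,\bt$ which meet once. Let $F$ be the
boundary of its neighborhood, and let $\tau_\al$ denote the Dehn twist. The
relations of the handle are \cite{BP}
\be
\tau_\al^{\pm1}\bt=\pm\frac{A^{\pm1}\al\bt-A^{\mp1}\bt\al}{q-q^{-1}},\qquad
(\tau_\al^{-1}\bt)(\tau_\al\bt)=q\al^2+q^{-1}\bt^2+F+\de .
\label{handle}\ee
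They give \re{so3} for $K_0=\al/(2\sin\om)$, $K_1=\bt/(2\sin\om)$, and $F$ plays
the role of the Casimir operator. In particular,
\be
C(\al,\bt)=C(\bt,\al)=0,\qquad C(X,Y):=X^2Y-[2]XYX+YX^2+(q-q^{-1})^2Y .
\label{cubic}\ee

A {\it chain} $(\al,\bt,y)$ is a handle together with a curve $y$ which meets $\bt$
once and misses $\al$. Its neighborhood has two boundary curves $c,c'$. Cutting it
along $\al$ gives a sphere with four holes, in which $F$ and $y$ meet twice. Let
$z,z'$ be the images of $y$ under the two half twists
$(\tau_\bt\tau_\al^2)^{\pm2}$ of the handle, labeled so that the first relation
below holds. Put
\[
p=\al(c+c'),\qquad p_1=\al^2+cc',\qquad p_0=\al^2cc'+2\al^2+c^2+c'^2 .
\]
These elements commute with $F,y,z,z'$, and the relations of the sphere
\cite{BP} take the form
\be
\begin{aligned}
Fy&=qz+q^{-1}z'+p,\\
qFy-q^{-1}yF&=(q^2-q^{-2})z+(q-q^{-1})p,\\
qzF-q^{-1}Fz&=(q^2-q^{-2})y+(q-q^{-1})p,\\
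qyz-q^{-1}zy&=(q^2-q^{-2})F+(q-q^{-1})p_1,\\
z'z&=q^2F^2+q^{-2}y^2+qp_1F+q^{-1}py+p_0-\de^2 .
\end{aligned}
\label{AW}\ee

For $g\ge2$ we extend any handle to a sequence
\[
d_1=\al,\quad d_2=\bt,\quad d_3=y,\quad d_4=b,\quad d_5,\ \dots,\ d_{2g},
\]
in which neighbors meet once and all other pairs are disjoint. The curves $c,c'$
meet $b$ once and miss the other $d_j$. The Dehn twists about the $d_j$ and $c$ are
the Humphries generators of the mapping class groups of $\Si$ and $\Si^\circ$
\cite{FM}.

These $2g+1$ curves generate $S(\Si)$, by the argument of \cite{san}. Indeed, by
\re{handle} the subalgebra which they generate is invariant under the mapping class
group, so it contains all nonseparating curves. An essential separating curve can
be put in place of $F$ in a sphere whose four boundary curves and whose curves
$y,z$ are nonseparating. The fourth relation \re{AW}, with $p_1$ a sum of two
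products of boundary curves, then expresses it through them. For $g=1$ the curves
$\al,\bt$ generate the algebra, and $F=\de$.

For finite $r$ we use the theorem of Bonahon and Wong \cite{BW1} in the form given
by L\^e \cite{le}. Let $T_r(2\cos a)=2\cos ra$. Then $T_r(\ga)^2$ is central for
every curve $\ga$, and $\ga\mapsto T_r(\ga)$ defines a homomorphism into $S(\Si)$
from the skein algebra with parameter $A^{r^2}$, a fourth root of unity. In
particular, all curves have finite spectrum in an irreducible unitary
representation.

Now fix a unitary representation and put $H_a=\ker(\al-x(a))$. By \re{cubic},
\[
(\al-x(a+\om))(\al-x(a-\om))\,\bt H_a=0 .
\]
If $a$ is not real and $x(a)$ is real, then $x(a\pm\om)$ are not real. In this case
$\bt H_a=0$, and $C(\bt,\al)=0$ gives $H_a=0$. So only real $a$ occur.

Let $v\in H_a$ be a unit vector and write $\av{X}=(v,Xv)$. If $\sin a\ne0$, we have
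$\bt v=\bt_+v+\bt_-v$ with $\bt_\pm v\in H_{a\pm\om}$, and we put
$n_\pm=\|\bt_\pm v\|^2$. Formula \re{handle} gives
\be
(\tau_\al^{\pm1}\bt)v=-A^{\pm1}\bigl(e^{\pm ia}\bt_+v+e^{\mp ia}\bt_-v\bigr).
\label{tw}\ee
If $\sin a=0$, the right side is to be read as $-A^{\pm1}e^{ia}\bt v$, and we put
$n_\pm=\|\bt v\|^2/2$. The mean value of $C(\bt,\al)=0$ and the real part of the
mean value of the second relation \re{handle} give
\be
\sin(a+\om)(1-n_+)=\sin(a-\om)(1-n_-),\qquad
\av F=\de+4\sin a\,\sin(a\pm\om)(1-n_\pm).
\label{ladder}\ee
For $F=x((2s-1)\om)$ and $a=(n+s-1)\om$, the number $n_+$ is the recurrence
coefficient $u_n$ of \cite{SZ} with parameter $s$.

We draw two consequences from \re{ladder}. First,
\be
F=\de\ \mbox{ on } H_a\qquad\mbox{if } a\equiv0,\pm\om\pmod\pi .
\label{sing}\ee
Second, call $a$ {\it small} if its distance to $\pi\Z$ is less than $\pi/2r$; for
$r=\infty$ this will mean $a\in\pi\Z$. Let $a\notin\pi\Z$ be small. The two numbers
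\[
\av F-x(2a\pm\om)=-4n_\pm\sin a\,\sin(a\pm\om)
\]
have a nonpositive product. So every eigenvalue of $F$ on $H_a$ has the form
\be
x(\vp),\qquad |\vp-\om|<\pi/r .
\label{window}\ee
Both $2\om$ and $4\om$ are at distance at least $2\pi/r$ from $2\pi\Z$. Hence, for
$\vp$ as in \re{window}, $x(\vp+2\om)$ is not an eigenvalue of $F$ on $H_a$.

We also need the ladder of $AW(3)$. Put
\[
R_\ka(c,c')=c^2+c'^2-2\cos\ka\;cc'-4\sin^2\ka,\qquad R=R_{2\om}.
\]
If $\la=e^{i\ka}\ne\pm1$, the equation $R_\ka(c,c')=0$ means that
\be
c=e+e^{-1},\qquad c'=\la e+\la^{-1}e^{-1},
\label{param}\ee
where $e=(c'-\la^{-1}c)/(\la-\la^{-1})$ is unitary.

\claim{Lemma 1}{Let $Fv=fv$, $\|v\|=1$, where $f=x(\vp)\ne-\de$ and $\vp$ is real.
Put $\ka=\vp+\om$ and suppose that $\sin\vp\,\sin\ka\ne0$. Then $yv=y_0v+v_++v_-$,
where $y_0=p/(f+\de)$, $Fv_\pm=x(\vp\pm2\om)v_\pm$, and
\be
4\sin\vp\,\sin(\vp+2\om)\,\|v_+\|^2=
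\Bigl\langle\Bigl(\frac{\al^2}{2+2\cos\ka}-1\Bigr)R_\ka(c,c')\Bigr\rangle .
\label{raise}\ee}

To prove this, put $\mu_\pm=-qe^{\pm i\vp}$ and define $v_\pm$ by
\[
yv=y_0v+v_++v_-,\qquad zv=y_0v+\mu_+v_++\mu_-v_- .
\]
The first three relations \re{AW} give $Fv_\pm=x(\vp\pm2\om)v_\pm$ and
$z'v=y_0v+\bar\mu_+v_++\bar\mu_-v_-$. The vectors $y_0v,v_+,v_-$ are orthogonal,
with one exception: for $\vp\equiv\om\pmod{2\pi}$ the real number $(y_0v,v_-)$ may
be nonzero. In that case $\mu_-=-1$, and this number cancels from the mean values of
the last two relations \re{AW}. Put $N_\pm=\sin(2\om\pm\vp)\|v_\pm\|^2$. The fourth
relation and the real part of the fifth give
\begin{align*}
N_++N_-&=\sin\om\,\av{y_0^2+\de f-p_1},\\
2\sin\vp\,(N_+-N_-)&=
\av{2\sin^2\om\;y_0^2-\cos\om\,(py_0+p_1f)-p_0}+\de^2-f^2\cos2\om .
\end{align*}
With $k=2\cos\ka$ we obtain $4\sin\vp\,N_+=\av{p^2/(k+2)+kp_1-p_0+4-k^2}$, and the
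right side factors as in \re{raise}.

Suppose next that $F$ is a scalar $f$ on a subspace invariant under $\al,c,c',y$.
Then \re{AW} gives on this subspace
\be
z'=z,\qquad fy+\de z=fz+\de y=p,\qquad yz=zy=p_1-\de f .
\label{scalar}\ee
For $f=\de$ it follows that
\be
y^2-\de^{-1}\al(c+c')y+\al^2+cc'-\de^2=0 .
\label{quad}\ee

\claim{Lemma 2}{In an irreducible unitary representation the subspace
$\ker(F-\de)\cap\ker R(c,c')$ is invariant under $\al,\bt,y$.}

Only $y$ needs attention. Apply Lemma 1 with $\vp=\om$. Then $Fv_-=\de v_-$, and for
$r\ne3$ formula \re{raise} gives $v_+=0$. For $r=3$ we show that $x(3\om)$ is not an
eigenvalue of $F$. Otherwise \re{ladder}, applied to a joint eigenvector of $\al$
and $F$, gives
\[
t_\pm(1-n_\pm)=1,\qquad t_\pm=\frac{\sin a\,\sin(a\pm\om)}{\sin\om\,\sin2\om}.
\]
Since $t_++t_-=\sin^2a/\sin^2\om$, one of the $t_\pm$ is nonnegative, hence at least
$1$. But for $r=3$ we have $t_\pm\le1$, with equality only if
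$a\equiv\pm\om\pmod\pi$. This contradicts \re{sing}.

\sect{4}{Splitting of the Generators}
We say that a handle $(c,b)$ {\it splits} on a nonzero closed invariant subspace if
\be
c=e+e^{-1},\qquad b=u+u^{-1},\qquad eu=que
\label{split}\ee
there, with $e,u$ unitary. Realizations of this form are known for $so_q(3)$ and
$so_q(n)$ \cite{FG,RW}; we need conditions which force them. Substitution in
\re{handle} shows that the boundary curve of a split handle equals $\de$.

\claim{Lemma 3}{Let $e$ be unitary, $d$ self-adjoint, $|\la|=1$, $\la^2\ne1$, and
$c_j=\la^je+\la^{-j}e^{-1}$. Suppose that $C(c_j,d)=0$ for $j=0,1$. If
$\la^2=q^{\pm2}$, suppose this also for $j=-1$. Then $d=u+u^*$ and $eu=que$, where
$u=(ede^{-1}-q^{-1}d)/(q-q^{-1})$, and
\be
C(d,e)\,e^{-1}=(1-q^{-2})(uu^*-1)+(1-q^2)(u^*u-1).
\label{defect}\ee
If also $C(d,c_0)=C(d,c_1)=0$, then $u$ is unitary.}

Indeed, put $M(X)=eXe$. Then
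\be
C(c_j,d)=(\la^{2j}M+\la^{-2j}M^{-1}-[2])\,(ede^{-1}+e^{-1}de-[2]d).
\label{factor}\ee
The first factor has the roots $M=q^{\pm1}\la^{-2j}$. Since $q^4\ne1$, no root is
common to all the given $j$. So the second factor vanishes. This gives $d=u+u^*$ and
$eu=que$, and \re{defect} follows by substitution. Under the last hypothesis
$C(d,e)=0$, because $e$ is a linear combination of $c_0,c_1$. The numbers
$1-q^{\pm2}$ are linearly independent over the reals, so $uu^*=u^*u=1$.

Splitting propagates from one curve to the next. Suppose that \re{split} holds, and
that a curve $d$ preserves the subspace, meets $b$ once and commutes with $e$.
Conjugation by $e^{\pm1}$ gives the relations \re{cubic} between $d$ and
$q^ju+q^{-j}u^{-1}$, $j=0,\pm1$. By Lemma 3,
\be
d=u'+u'^{-1},\qquad uu'=qu'u,
\label{prop}\ee
where the unitary operator $u'$ is a linear combination of $d$ and $udu^{-1}$. In
particular $u'$ commutes with $e$.

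\sect{5}{Exceptional Vectors and the Abelian Series}
Call $v\ne0$ {\it exceptional} if, for some handle, $Fv=\de v$ and $v\in H_a$ with
$a$ small. The discrete series has no such vectors.

\claim{Proposition}{For $g\ge2$, an irreducible unitary representation with an
exceptional vector belongs to the abelian series. In particular $q^{2g-2}=1$.}

Fix the handle and the small angle $a$, and put $B=H_a\cap\ker(F-\de)\ne0$. Let $G$
be the boundary of the handle $(c,b)$, and $D$ the boundary of a neighborhood of
$d_1\cup\dots\cup d_4$. We use four chains. The second of them defines the curve
$\al'$:
\[
\begin{array}{l|cccc}
\mbox{chain}&(\al,\bt,y)&(c,b,y)&(c,b,c')&(\al,\bt,\al')\\ \hline
\mbox{boundary of the handle}&F&G&G&F\\
\mbox{boundary of the chain}&c,\,c'&\al,\,\al'&F,\,D&G,\,D
\end{array}
\]

{\it Step 1: a subspace invariant under two handles.} Let $K$ be the subspace on
which $F=G=\de$ and $D=x(3\om)$. On it $R(F,D)=0$. By Lemma 2 for the last two
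chains, $K$ is invariant under $c,b,c',\al,\bt,\al'$. For these chains \re{quad}
reads $R(c,c')=0$ and $R(\al,\al')=0$. Lemma 2 for the first two chains now shows
that $K$ is invariant under $y$, since $y$ commutes with $D$.

On any subspace invariant under $\al,c,c',y$ where $F=\de$ and $R(c,c')=0$, we
rescale $e$ in \re{param} and write
\be
c=-q^{-1}e-qe^{-1},\qquad c'=-qe-q^{-1}e^{-1},\qquad m=e+e^{-1}.
\label{mid}\ee
Relations \re{scalar} become
\be
y+z=\al m,\qquad yz=\al^2+m^2-4 .
\label{yz}\ee

{\it Step 2: $B\subset K$.} By \re{sing} and \re{window}, $x(3\om)$ is not an
eigenvalue of $F$ on $H_a$. Thus $v_+=0$ in Lemma 1 for $v\in B$. Hence $B$ is
invariant under $y$, and $R(c,c')=0$ on $B$ because $\al^2\ne\de^2$ there. The curves
$b,c,c',D,G$ commute with $\al$ and $F$, so they also preserve $B$. If $r\ne3$,
Lemma 3 with $\la=q^2$ shows that $(c,b)$ splits on $B$.

For $r=3$ we show directly that the second factor in \re{factor} vanishes for $d=b$;
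the rest of the proof of Lemma 3 then applies. Here $\al^2>3$ on $B$, and
$\epsilon=q^3=-[2]=\pm1$. Suppose that $b$ connects joint eigenspaces of $(e,y,z)$
with eigenvalues $(e_1,y_1,z_1)$ and $(e_2,y_2,z_2)$, where $e_2\ne q^{\pm1}e_1$. Put
$m_1=e_1+e_1^{-1}$. The relations $C(c,b)=C(c',b)=0$ give
\[
e_1e_2\in\{q,q^3\}\cap\{q^{-1},q^{-3}\}=\{\epsilon\}.
\]
By \re{yz}, the pair $(\epsilon y_2,\epsilon z_2)$ is a permutation of $(y_1,z_1)$.
The relations $C(y,b)=C(z,b)=0$ give
\[
y_1^2+\epsilon y_1y_2+y_2^2=z_1^2+\epsilon z_1z_2+z_2^2=3 .
\]
For the trivial permutation we get $y_1^2=z_1^2=1$, so $\{\al^2,m_1^2\}$ is $\{1,4\}$
or $\{0,3\}$. For the transposition we get $(\al^2-1)(m_1^2-1)=0$. In both cases
$m_1^2=1$. Thus $e_1^2=q^{\pm2}$ and $e_2=q^3/e_1=q^{\pm1}e_1$, a contradiction.

So $(c,b)$ splits on $B$ for every $r$, and $G=\de$ there. Subtracting $R(c,c')=0$
from \re{quad} for the third chain, we get $(D-x(3\om))(e-e^{-1})^2=0$ on $B$.
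Conjugation by $u$ fixes $D$ and replaces $e$ by $q^{-1}e$. The two resulting
polynomials in $e$ have no common root, so $D=x(3\om)$ on $B$.

{\it Step 3: the form of the generators on $K$.} Apply \re{scalar} to the third
chain. Its curve $z$ meets $b$ once and acts on $K$ as $2\cos2\om\;c-c'$. Together
with $c,c'$ it supplies the three operators $c_j$ of Lemma 3, with $\la=q^2$. Hence
$b=u_4+u_4^{-1}$ and $eu_4=qu_4e$ on $K$. Two applications of \re{prop} give
unitary operators $u_3,u_2$, commuting with $e$, such that
\[
y=u_3+u_3^{-1},\quad \bt=u_2+u_2^{-1},\quad u_3u_4=qu_4u_3,\quad
u_2u_3=qu_3u_2,\quad u_2u_4=u_4u_2 .
\]
Put $u_1=eu_3^{-1}$. It commutes with $u_3,u_4$, and $u_1u_2=qu_2u_1$. Insert
$y=u_1^{-1}e+u_1e^{-1}$ in $y^2-\al my+\al^2+m^2-4=0$. Conjugation by $u_4$
separates the terms with $e^2$, $1$ and $e^{-2}$. The terms with $e^2$ give
$\al=u_1+u_1^{-1}$.

Let $Q$ be the projection of $K$ onto $\ker(e^2-1)$. Let $K_1\subset K$ be the closed
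subspace generated from $B$ by $\al,\bt,y,c,c'$. We claim that
\be
(1-Q)K\subset K_1 .
\label{K1}\ee
Put $K_2=(1-Q)(K\ominus K_1)$, the closure of $(e-e^{-1})(K\ominus K_1)$. The
identities
\[
u_1(e-e^{-1})=\al e-y,\qquad u_1^{-1}(e-e^{-1})=y-\al e^{-1}
\]
show that $K_2$ is invariant under $u_1^{\pm1}$. It is invariant under $\bt$, hence
under $u_2^{\pm1}$. The closed span of the spaces $H_{a+k\om}$, $k\in\Z$, is invariant
under all generators, so it equals $H$. If $K_2\ne0$, then $u_1$ therefore has on it
an eigenvalue $-e^{\pm i(a+k\om)}$. Applying a power of $u_2$ to the eigenvector, we
get a nonzero vector of $K_2\cap H_a\subset B\subset K_1$. This is impossible, so
$K_2=0$ and \re{K1} holds.

{\it Step 4: $K=H$.} The curves $d_j$, $j\ge6$, miss $F,G,D$ and so preserve $K$. It
remains to consider $d_5$, when $g\ge3$. Let $\Pi$ be the projection onto $K$, and put
\[
d=\Pi d_5|_K,\qquad X=(1-\Pi)d_5|_K,\qquad Y=X^*X .
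\]
The curve $d_5$ commutes with $\al,\bt,y,c,c',F$, so it preserves $K_1$. By \re{K1},
$X=XQ$. The operators $d$ and $Y$ commute with $e$. Compressing \re{cubic} to $K$, we
get
\[
C(b,d)=0,\qquad C(d,b)+Yb+bY-[2]X^*bX=0 .
\]
Write $u=u_4$. The first equation and its conjugates by $e^{\pm1}$ give, by Lemma 3,
$d=u_5+u_5^*$ with $uu_5=qu_5u$. In the second equation $X^*bX$ commutes with $e^2$,
because $X=XQ$. The part of that equation which is multiplied by $q^2$ under
conjugation by $e^2$ is therefore
\[
C(d,u)+Yu+uY=0 .
\]
By \re{defect}, $C(d,u)u^{-1}$ commutes with $u$. So $Y+uYu^{-1}$ commutes with $u$,
which means that $Y=u^2Yu^{-2}$. The left side is supported where $e^2=1$, and the
right side where $e^2=q^4$. Hence $Y=0$. Thus $K$ is invariant, $K=H$, and $u_5$ is
unitary.

{\it Step 5: identification.} Conjugation by $u_4$ isolates $[u_3^{-1},u_5]=0$ from
$[y,d_5]=0$. So $d_5$ commutes with $u_3$, hence with $u_1$ and $u_2$, and so does
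$u_5$. For $j\ge6$ the curve $d_j$ commutes with $u_1,\dots,u_{j-2}$, since these are
polynomials in $c,c',d_1,\dots,d_{j-2}$. Repeated use of \re{prop} now gives unitary
operators $u_1,\dots,u_{2g}$ such that
\be
d_j=u_j+u_j^{-1},\qquad c=-q^{-1}u_1u_3-q(u_1u_3)^{-1},\qquad u_ju_{j+1}=qu_{j+1}u_j,
\label{final}\ee
and all other pairs commute.

Take for $\Si^\circ$ a neighborhood of $d_1\cup\dots\cup d_{2g}$. Orient the curves so
that $d_j\cdot d_{j+1}=1$, and put $U_j=(-q)^{w(d_j)}E_{[d_j]}$. The classes $[d_j]$
form a basis of $H_1(\Si;\Z)$, so $U_j\mapsto u_j$ defines a representation $\sigma$
of $\T$. The curves $d_1,d_3,c$ bound a pair of pants. Hence we can orient $c$ so that
$[c]=[d_1]+[d_3]$, and then $w(c)=w(d_1)+w(d_3)\pm1$. Reversing all orientations if
necessary, we take the lower sign. By \re{final}, $\sigma\Phi$ agrees with the given
representation on the Humphries curves, hence on all nonseparating curves of
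$\Si^\circ$.

Push one such curve across the removed disc. Its operator does not change, so
$U+U^{-1}=\la U+\la^{-1}U^{-1}$, where $\la=q^{\pm(2g-2)}$ and $U$ is a multiple of
$\sigma(E_h)$ with $h$ primitive. The operator $U^2$ is not a scalar, because
$q^2\ne1$. So $\la=1$, the map $\Phi$ descends to $S(\Si)$, and the representation is
$\sigma\Phi$. This proves the Proposition.

\sect{6}{Restrictions upon the Spectrum}
For $so_q(3)$ alone the ladder of eigenvalues can stop at a continuously varying
point, as it does in the complementary series of \cite{SZ}. A second handle restricts
this.

\claim{Lemma 4}{Let $g\ge1$, $H_a\ne0$, $H_{a-\om}=0$ and $a\not\equiv\om\pmod\pi$.
Then $g\ge2$, and the handle $(c,b)$ splits on $H_a$.}

If $\sin a=0$, then \re{ladder} gives $n_\pm=1$, which contradicts $H_{a-\om}=0$. So
$\sin a\ne0$ and $n_-=0$. By \re{ladder}, $F$ is the scalar $f=x(2a-\om)\ne\de$ on
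$H_a$. In particular $g\ge2$. Put $t=\om-a$. Relations \re{scalar} give $z=y$ and
\[
\cos a\,(c+c'-2y\cos t)=0,\qquad cc'=y^2-4\sin^2t .
\]
Suppose that $\cos a=0$. Then also $n_+=0$, so $\bt$ vanishes on $H_a$. By \re{cubic}
the curves $y$, $b$, $c$ vanish there in turn, which contradicts the last equation.
Thus $c+c'=2y\cos t$. The operator $e=y/2+i(c-c')/(4\sin t)$ is then unitary, and
$c,y,c'$ are the operators $c_{-1},c_0,c_1$ of Lemma 3 with $\la=e^{it}$. All three
meet $b$ once, and Lemma 4 follows.

We can now exclude $r=\infty$ for $g\ge2$. Suppose that a unitary representation
exists, and consider the norm closure of its image. In a $C^*$-algebra every spectral
point of a self-adjoint element is an eigenvalue in some irreducible representation.
So we may assume that some $H_a\ne0$. Changing the sign of $a$ if necessary, we have
$a-k\om\not\equiv\om\pmod\pi$ for all $k\ge0$. If all $H_{a-k\om}$ are nonzero, the
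spectrum of $\al$ contains $[-2,2]$. Otherwise $(c,b)$ splits by Lemma 4. The spectrum
of $e$ in \re{split} is invariant under multiplication by $q$, so the spectrum of $c$
contains $[-2,2]$. In either case $-2$ is an eigenvalue of a nonseparating curve in
some irreducible representation. The eigenvector is exceptional by \re{sing}, and the
Proposition gives $q^{2g-2}=1$, a contradiction.

From now on $r$ is finite. Call a unitary representation {\it regular} if all curves
have finite spectrum and there is no exceptional vector. We do not require
irreducibility here. By the Proposition it remains to classify the irreducible regular
representations.

In a regular representation no handle splits on any subspace. Indeed, \re{split} gives
$\tau_cb=e'+e'^{-1}$ with $e'=A^{-1}eu$, and $e'^{2r}=e^{2r}u^{2r}$. So one of
$e,u,e'$ has an eigenvalue $\zeta$ with $\zeta^{2r}\ne-1$. All $q^k\zeta$ are
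eigenvalues too, and one of them corresponds to a small angle. The boundary of the
handle equals $\de$, so the eigenvector would be exceptional. By Lemma 4,
\be
H_a\ne0,\quad a\not\equiv\om\pmod\pi\qquad\Longrightarrow\qquad H_{a-\om}\ne0 .
\label{nowall}\ee

\claim{Lemma 5}{In a regular representation with $g\ge1$, some nonseparating curve
has the eigenvalue $\de$ or $-\de$.}

First we find a nonseparating curve $\al$ with $T_r(\al)\ne0$. By the theorem quoted
in Section 3, it suffices to show that the nonseparating curves generate the unit
ideal when the parameter is a fourth root of unity. For such a parameter $\de=\pm2$.
Modulo this ideal, the second relation \re{handle} gives $F=-\de$ for every handle. For
$g=1$ this contradicts $F=\de$. For $g\ge2$ we use $yz=qF+q^{-1}F'+p_1$, the rotated
form of the first relation \re{AW}, in which $F'$ also bounds a handle. It gives
$0=\de^2$, again a contradiction.

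Thus some $H_a\ne0$ with $\cos ra\ne0$. If $a\in(\pi/r)\Z$, repeated use of
\re{nowall} reaches an angle congruent to $\om$ modulo $\pi$, as required. Otherwise
it reaches a small angle $a\notin\pi\Z$. Take an eigenspace of $F$ in this $H_a$, with
eigenvalue \re{window}. By regularity $\vp\ne\om$, so $\ka=\vp+\om$ satisfies
$0<|\ka-2\om|<\pi/r$. Lemma 1 applies, and $v_+=0$. The distance from $\ka$ to $2\pi\Z$
exceeds $\pi/r$, so $\al^2\ne2+2\cos\ka$. Hence $R_\ka(c,c')=0$ on this eigenspace,
which is invariant under $b,c,c'$. Since $\ka\notin(\pi/r)\Z$, Lemma 3 shows that
$(c,b)$ splits on it. This is impossible, and Lemma 5 is proved.

After a twist we may therefore assume that $H_\om\ne0$. If $q^r=-1$, no twist is
needed: then $-\de=x((r-1)\om)$, and \re{nowall} leads from $(r-1)\om$ down to $\om$.

\sect{7}{The Vacuum and Quantization of the Level}
Consider a regular representation with $H_\om\ne0$. By \re{sing} and regularity,
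$H_0=H_{r\om}=0$. Let $S^0$ be the subalgebra spanned by the links which miss $\al$,
and let $\Si'$ be the closed surface of genus $g-1$ obtained by cutting $\Si$ along
$\al$ and attaching two discs.

\claim{Lemma 6}{The action of $S^0$ on $H_\om$ defines a regular representation of
$S(\Si')$.}

We must show that sliding a curve across one of the discs does not change its operator
on $H_\om$. The old and the new curve bound a pair of pants with $\al$. Since $\al$ is
nonseparating, some curve $\bt$ meets $\al$ once, meets one of these two curves once,
and misses the other. Call them $y$ and $c$ respectively. We are then in the situation
of Section 3.

Let $P$ be the projection onto $H_\om$. Since $H_0=0$, formulas \re{ladder} and
\re{sing} give $P\bt^2P=P$. Then $C(\bt,y)=0$ gives
$[2]P\bt y\bt P=(q^2+q^{-2})yP$. The same holds for the curve
$\tilde y=\tau_\bt\tau_\al^2\tau_\bt y$, which is one of $z,z'$. From \re{handle} we
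find
\[
[2]P\bt(\tau_\bt y)P=A^{-3}yP,\qquad [2]P\bt(\tau_\bt^{-1}\tilde y)P=A^3\tilde yP .
\]
By \re{tw}, $(\tau_\al\ga)P=-A^3\ga P$ for every curve $\ga$ which meets $\al$ once.
Hence $(\tau_\bt^{-1}\tilde y)P=A^6(\tau_\bt y)P$, and $\tilde y=y$ on $H_\om$.
Relations \re{scalar} with $\al=f=\de$ now give $c+c'=2y$ and $cc'=y^2$. Therefore
\be
c=c'=y\quad\mbox{on } H_\om .
\label{slide}\ee
Curves and handles of $\Si'$ can be moved off the discs, so regularity is inherited.
This proves Lemma 6.

Lemmas 5 and 6 can be applied $g$ times. After a twist we obtain disjoint curves
$\al_1=\al,\al_2,\dots,\al_g$ with connected complement, and a unit vector $v$ such
that $\al_iv=\de v$ for all $i$. We call $v$ a {\it vacuum}, and $X\mapsto(v,Xv)$ a
vacuum state.

The existence of a vacuum quantizes the level. Let $g\ge2$ and $r>3$. Choose a chain
$(\al,\bt,y)$ with $c=\al_2$. By \re{ladder} and \re{slide}, $bv$ is a unit vector on
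which $\al=F=\de$ and $c=c'=x(2\om)$. For $0<j<r$, the vector $\bt_+^{j-1}bv$ is again
a unit vector, with $\al=x(j\om)$ and with the same values of $F,c,c'$. On it
$R(c,c')=-16\sin^3\om\,\sin3\om$, so \re{raise} becomes
\be
\|v_+\|^2=4\sin^2\om\,\Bigl(1-\frac{\cos^2j\om}{\cos^2\om}\Bigr).
\label{level}\ee
Take $j$ with $j\om\equiv\pi/r\pmod\pi$. Positivity gives
$|\cos\om|\ge\cos(\pi/r)$, that is,
\[
q^2=\exp(\pm2\pi i/r).
\]
For $r=3$ this holds automatically. So the representation $V$ is defined and unitary.
It is regular, and the zero coloring is a vacuum for $\al_1,\dots,\al_g$.

It remains to compare the two vacua. Let $\Gamma$ be the group of $2^g$ twists
generated by the characters $\ga\mapsto(-1)^{\ga\cdot\al_i}$. These twists fix all the
$\al_i$.

\claim{Lemma 7}{For given $\al_1,\dots,\al_g$, all $\Gamma$-invariant vacuum states of
regular representations coincide. If $q^r=-1$, all their vacuum states coincide.}

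We use induction on $g$, the case $g=0$ being trivial. By Lemma 6 the state is
determined on $S^0$. The whole algebra is generated by $S^0$ and $\bt$. For $s\in S^0$
we have
\[
E(s):=\al\bt s\bt-[2]\bt s\al\bt+\bt s\bt\al\ \in\ S^0 .
\]
Indeed, in an annulus around $\al$ the three diagrams consist of the core and two
transverse strands. The core lies above both strands, between them, or below both. Two
of the four smoothings contain no strand joining the sides of the annulus, and give
elements of $S^0$. The other two have the coefficients $q^{\pm1},1,q^{\mp1}$ in the
three diagrams, and cancel.

On $H_{j\om}$, $0<j<r$, direct substitution gives
\[
E(s)=-4\sin\om\,\bigl(\sin(j+1)\om\;\bt_-s\bt_+-\sin(j-1)\om\;\bt_+s\bt_-\bigr),
\]
where a term passing through $H_0$ or $H_{r\om}$ is zero. Replacing $s$ by
$s(\al-x((j\mp1)\om))$ isolates one of the two terms. So on $H_{j\om}$ each
$\bt_\mp s\bt_\pm$ equals an element of $S^0$ which does not depend on the
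representation.

The vector $s_n\bt\cdots s_1\bt s_0v$, $s_i\in S^0$, is a sum over the walks of $n$
steps on $\{1,\dots,r-1\}$ which start at $1$. A walk contributes to the scalar product
with $v$ only if it ends at $1$, or if it ends at $r-1$ and $q^r=1$. In the second case
$r$ and $n$ are odd, and a $\Gamma$-invariant state vanishes on the word. In the first
case the walk is either empty or contains a step followed by its reverse, and this pair
can be replaced by an element of $S^0$. Repeating this, we reduce to $S^0$. Lemma 7 is
proved.

Now let $\rho$ be an irreducible regular representation with $g\ge2$, twisted so that
it has a vacuum. The average of its vacuum state over $\Gamma$ is a vacuum state of the
regular representation $\bigoplus_{\chi\in\Gamma}\rho^\chi$. The same is true of $V$.
By Lemma 7 the two direct sums contain equivalent cyclic subrepresentations. All the
summands are irreducible, so $\rho$ is equivalent to a twist of $V$.

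If $A$ has order $4r$, then $q^r=-1$. Neither twisting nor averaging is needed, so
every irreducible regular representation is equivalent to $V$. Otherwise $r$ is odd and
$q^r=1$. For a nonseparating curve $\ga$ the operator $T_r(\ga)$ is then a scalar
$\pm2$ on $V$, and a twist multiplies it by $\chi(\ga)$. So the twists are
inequivalent. Finally, if a unitary representation exists, then the norm closure of its
image has an irreducible one. The Theorem is proved.

For example, let $A=\exp(i\pi/2r)$, where $r\ge3$ does not divide $g-1$. Then every
unitary representation of $S(\Si)$ is a multiple of the WRT representation of level
$r-2$. This is a Stone--von Neumann theorem for Wilson loops, with only the skein
relations as input. If $r$ divides $g-1$, uniqueness fails exactly because of the
abelian series.

We have not treated the values $A^8=1$ or representations by unbounded operators. For
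surfaces with boundary, formula \re{Phi} gives unitary representations for every
$|A|=1$. Whether in genus $g\ge2$ positivity quantizes the boundary values of all other
representations is a natural next question, as is the analog of the Theorem for groups
of higher rank.

\begin{thebibliography}{99}

\bibitem{jones} Jones V.F.R., {\it Index for subfactors}, Invent. Math. {\bf 72},
1-25 (1983).

\bibitem{ode} Odesskii A.V., {\it An analogue of the Sklyanin algebra}, Funkt. Analiz
i Prilozh. {\bf 20}, 78-79 (1986).

\bibitem{fairlie} Fairlie D.B., {\it Quantum deformations of $SU(2)$}, J. Phys. A
{\bf 23}, L183-L187 (1990).

\bibitem{SZ} Spiridonov V. and Zhedanov A., {\it $q$-Ultraspherical polynomials for
$q$ a root of unity}, Lett. Math. Phys. {\bf 37}, 173-180 (1996).

\bibitem{BP} Bullock D. and Przytycki J.H., {\it Multiplicative structure of Kauffman
bracket skein module quantizations}, Proc. Amer. Math. Soc. {\bf 128}, 923-931 (2000).

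\bibitem{zaw} Zhedanov A., {\it ``Hidden symmetry'' of Askey-Wilson polynomials},
Theor. Math. Phys. {\bf 89}, 1146-1157 (1991).

\bibitem{tur} Turaev V.G., {\it Skein quantization of Poisson algebras of loops on
surfaces}, Ann. Sci. \'Ecole Norm. Sup. {\bf 24}, 635-704 (1991).

\bibitem{FG} Frohman C. and Gelca R., {\it Skein modules and the noncommutative
torus}, Trans. Amer. Math. Soc. {\bf 352}, 4877-4888 (2000).

\bibitem{wit} Witten E., {\it Quantum field theory and the Jones polynomial}, Commun.
Math. Phys. {\bf 121}, 351-399 (1989).

\bibitem{RT} Reshetikhin N. and Turaev V.G., {\it Invariants of 3-manifolds via link
polynomials and quantum groups}, Invent. Math. {\bf 103}, 547-597 (1991).

\bibitem{BHMV} Blanchet C., Habegger N., Masbaum G., and Vogel P., {\it Topological
quantum field theories derived from the Kauffman bracket}, Topology {\bf 34}, 883-927
(1995).

\bibitem{GU} Gelca R. and Uribe A., {\it Quantum mechanics and nonabelian theta
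functions for the gauge group $SU(2)$}, Fund. Math. {\bf 228}, 97-137 (2015).

\bibitem{BW1} Bonahon F. and Wong H., {\it Representations of the Kauffman bracket
skein algebra I: invariants and miraculous cancellations}, Invent. Math. {\bf 204},
195-243 (2016).

\bibitem{FKL} Frohman C., Kania-Bartoszynska J., and L\^e T., {\it Unicity for
representations of the Kauffman bracket skein algebra}, Invent. Math. {\bf 215},
609-650 (2019).

\bibitem{kor} Korinman J., {\it Stated skein algebras and their representations},
arXiv:2105.09563.

\bibitem{BW2} Bonahon F. and Wong H., {\it The Witten-Reshetikhin-Turaev
representation of the Kauffman skein algebra}, arXiv:1309.0921.

\bibitem{bar} Barrett J.W., {\it Skein spaces and spin structures}, Math. Proc.
Cambridge Philos. Soc. {\bf 126}, 267-275 (1999).

\bibitem{jae} Jaeger F., {\it Composition products and models for the homfly
polynomial}, Enseign. Math. {\bf 35}, 323-361 (1989).

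\bibitem{FM} Farb B. and Margalit D., {\it A Primer on Mapping Class Groups}
(Princeton University Press, 2012).

\bibitem{san} Santharoubane R., {\it Algebraic generators of the skein algebra of a
surface}, arXiv:1803.09804.

\bibitem{le} L\^e T.T.Q., {\it On Kauffman bracket skein modules at roots of unity},
Algebr. Geom. Topol. {\bf 15}, 1093-1117 (2015).

\bibitem{RW} Rowell E.C. and Wenzl H., {\it $SO(N)_2$ braid group representations are
Gaussian}, Quantum Topol. {\bf 8}, 1-33 (2017).

\end{thebibliography}
\end{document}
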